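\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathbb{XX}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}

\title[Polish topologies on endomorphism monoids via fibre products]{Polish topologies on endomorphism monoids of linear orders via fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M20, 54H15, 54E52}
\keywords{Polish semigroups, automatic continuity, Baire category, Zariski topology}

\begin{document}

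\begin{abstract}
Bardyla and Elliott proved that a Borel measurable homomorphism from a Polish semigroup with property $\XX$ to a regular second-countable topological semigroup is continuous. We give a short proof of this theorem, whose main step is an application of the Baire category theorem in the fibre product of two open maps. We also give short, self-contained proofs of their four main theorems on the monoids $\End(\N,<)$, $\End^\infty(\N,\leq)$, $\End(\N,\leq)$ and $\End(\Z,\leq)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $\N=\{0,1,2,\ldots\}$, and maps are written to the right of their arguments, so that $fg$ means ``first $f$, then $g$''. A semigroup $S$ of self-maps of a set $X$ carries the \emph{pointwise topology}, which has as a subbasis the sets
\[U_{x,y}=\{f\in S:(x)f=y\}\qquad(x,y\in X).\]
A \emph{semigroup topology} is one for which multiplication is jointly continuous. We call a space \emph{regular} if every point has a base of closed neighborhoods; no other separation axiom is implied.

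By a classical theorem of Banach and Pettis, Baire measurable homomorphisms between Polish groups are continuous \cite[Theorem 9.10]{Kechris}. Its proof uses translations, and does not carry over to semigroups in general; see \cite{APU} for inverse semigroups. Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and P\'eresse \cite{EJMMMP} introduced property $\mathbb X$, which transfers such results from a large subgroup to the ambient semigroup, and showed among other things that $\N^\N$ has only one Polish semigroup topology.

The monoids of order-preserving self-maps of $\N$ and $\Z$ have too few units for this method. Bardyla and Elliott \cite{BE} treated them by means of the following notion. As usual, $S^1$ denotes $S$ with an identity adjoined if it has none.

\begin{definition}[{\cite[Definition 1.1]{BE}}]
A topological semigroup $S$ has \emph{property $\XX$} with respect to a dense $G_\delta$ set $A\subseteq S$ if, for every $a\in A$ and $s\in S$, some map
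\[t_{a,s}:S\to S,\qquad x\mapsto b_0xb_1\cdots xb_n\qquad(b_0,\ldots,b_n\in S^1),\]
sends $a$ to $s$ and restricts to an open map $A\to S$.
\end{definition}

The maps $t_{a,s}$ are continuous, since multiplication is. Our main purpose is to give a simple proof of the central theorem of \cite{BE}. A map is \emph{Baire measurable} if the preimage of each open set differs from an open set by a meager set.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{BE}}]\label{main}
Let $S$ be a Polish topological semigroup with property $\XX$ with respect to some $A\subseteq S$, and let $T$ be a regular second-countable topological semigroup. Then every Baire measurable homomorphism $\phi:S\to T$, and in particular every Borel measurable one, is continuous.
\end{theorem}

The proof in \cite{BE}, which is the only earlier one we know, pulls the topology of $T$ back to $S$ and joins it with the given topology. It shows that comeager subsets of $A$ remain dense in the join, and then extends continuity from a comeager set to $A$ and from $A$ to $S$, the last step by a separate result on a property called $\mathbb W$ \cite[Lemmas 2.7--2.10 and 2.12, Theorem 2.13]{BE}. We prove continuity directly at an arbitrary point, with no auxiliary topology and with one elementary lemma.

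The outline of our argument is that of Banach and Pettis, with Lemma~\ref{meet} in the role of Pettis' lemma. That lemma belongs to the standard theory of Baire category under open maps, for which see \cite[Appendix A]{MT}, and we claim no novelty for it. Passing to closures in a regular target is familiar from work on almost continuous maps with the Baire property \cite{RJ}.

To state the other main results of \cite{BE}, we need two more definitions.

\begin{definition}
The \emph{semigroup Zariski topology} on a monoid $S$ is the coarsest topology in which the solution set of every inequality $a_0xa_1\cdots xa_n\neq b_0xb_1\cdots xb_m$, with $n,m\in\N$ and coefficients in $S$, is open.
\end{definition}

\begin{definition}
Let $X\in\{\N,\Z\}$. We write $\End(X,\leq)$ for the monoid of non-decreasing self-maps of $X$, and $\End(X,<)$ for the monoid of strictly increasing ones. The submonoid $\End^\infty(X,\leq)$ of $\End(X,\leq)$ consists of the maps that are unbounded above and, if $X=\Z$, also unbounded below.
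\end{definition}

The next four statements together are Theorems 1.4, 1.5, 1.7 and 1.8 of \cite{BE}.

\begin{theorem}\label{zar}
On each of $\End(\N,<)$, $\End^\infty(\N,\leq)$, $\End(\N,\leq)$ and $\End(\Z,\leq)$, the semigroup Zariski topology is the pointwise topology, and is the coarsest Hausdorff semigroup topology (Propositions~\ref{zar1}, \ref{zar2} and~\ref{zar3}).
\end{theorem}

\begin{theorem}\label{strict}
The monoid $\End(\N,<)$ has
\begin{enumerate}[\rm(1)]
\item no maximal second-countable semigroup topology (Proposition~\ref{nomax});
\item exactly $2^{\aleph_0}$ Polish semigroup topologies, and at least $2^{\aleph_0}$ second-countable metrizable semigroup topologies that are not Polish (Proposition~\ref{count}).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{unique}
The only Polish semigroup topology on $\End^\infty(\N,\leq)$ is the pointwise topology (Section~\ref{s4}).
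\end{theorem}

\begin{theorem}\label{weak}
Each of $\End(\N,\leq)$ and $\End(\Z,\leq)$ has
\begin{enumerate}[\rm(1)]
\item infinitely many Polish semigroup topologies (Proposition~\ref{many});
\item a Polish semigroup topology containing all the others (Proposition~\ref{finest}).
\end{enumerate}
\end{theorem}

Section~\ref{s2} contains the whole proof of Theorem~\ref{main}. The later sections prove Theorems~\ref{zar}--\ref{weak}. They reuse several constructions from \cite{BE}, credited where they occur, but assume no result of that paper. Table~\ref{tab} lists the principal simplifications.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|p{4.5cm}|p{5cm}}
Result & In \cite{BE} & Here\\ \hline
Theorem~\ref{main} & auxiliary topologies, property $\mathbb W$ & one fibre product\\
Proposition~\ref{nomax} & a transfinite chain of ideals & a countable dense set\\
Proposition~\ref{zar2} & three stages and an induction & two inequalities\\
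Proposition~\ref{many} & sixteen cases & adjoining endpoints to the order
\end{tabular}
\medskip
\caption{Comparison of the proofs.}\label{tab}
\end{table}

\section{Property $\XX$ and maximal Polish semigroup topologies}\label{s2}

Besides the Baire category theorem, we use only the following facts from \cite{Kechris}.
\begin{enumerate}[\rm(F1)]
\item Countable products and countable topological sums of Polish spaces are Polish, and a subspace of a Polish space is Polish if and only if it is $G_\delta$ (3.3 and 3.11).
\item Every Borel set differs from an open set by a meager set (8.22). Thus Borel measurable maps are Baire measurable.
\item If $\tau\subseteq\sigma$ are Polish topologies on one set, then every member of $\sigma$ is Borel in $\tau$ (the Lusin--Souslin theorem, 15.1).
\end{enumerate}
Fact (F3) is not needed for Theorem~\ref{main}.

\begin{lemma}\label{meet}
Let $p:X\to Z$ and $q:Y\to Z$ be continuous open maps between Polish spaces, and let $C\subseteq X$ and $D\subseteq Y$ be dense $G_\delta$ sets. If $(X)p$ meets $(Y)q$, then $(C)p$ meets $(D)q$.
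\end{lemma}

\begin{proof}
The fibre product $P=\{(x,y)\in X\times Y:(x)p=(y)q\}$ is non-empty and closed, hence Polish. For open $U\subseteq X$ and $V\subseteq Y$, the projection $P\to X$ maps $P\cap(U\times V)$ onto the open set $U\cap((V)q)p^{-1}$. So this projection is open, and by symmetry so is $P\to Y$. The preimage of a dense $G_\delta$ set under a continuous open map is a dense $G_\delta$ set. Hence $P\cap(C\times Y)$ and $P\cap(X\times D)$ are dense $G_\delta$ in $P$, and they meet by the Baire category theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume $S\neq\varnothing$, and let $(V_n)_{n\in\N}$ be a base of $T$. Each $(V_n)\phi^{-1}$ agrees with an open set outside a meager set. Choose a dense $G_\delta$ set $C\subseteq A$ that avoids all these meager sets. Then $\phi{\restriction}_C$ is continuous. Fix $a\in C$, and for $s\in S$ let $t_s=t_{a,s}{\restriction}_A$. Since $\phi$ is a homomorphism, $(x)t_s\phi$ is a fixed product of copies of $(x)\phi$ and constants from $T$. So $t_s\phi$ is continuous on $C$ too, and it sends $a$ to $(s)\phi$.

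Let $s\in S$, and let $V$ be an open neighborhood of $(s)\phi$. By the previous paragraph, $a$ has an open neighborhood $U$ in $A$ with
\[(U\cap C)t_s\phi\subseteq V.\]
We claim that $\phi$ maps the open neighborhood $(U)t_s$ of $s$ into $\overline V$. As $T$ is regular, this proves continuity at $s$.

Suppose that $r\in(U)t_s$ and $(r)\phi\notin\overline V$. Then, in the same way, $a$ has an open neighborhood $U'$ in $A$ with
\[(U'\cap C)t_r\phi\subseteq T\setminus\overline V.\]
The two displays show that $(U\cap C)t_s$ and $(U'\cap C)t_r$ are disjoint. But $(U)t_s$ and $(U')t_r$ both contain $r$. This contradicts Lemma~\ref{meet}, applied to the restrictions of $t_s$ and $t_r$ to the Polish spaces $U$ and $U'$.
\end{proof}

\begin{corollary}\label{maximal}
If $(S,\tau)$ is a Polish topological semigroup with property $\XX$, then every Polish semigroup topology $\sigma\supseteq\tau$ on $S$ equals $\tau$.
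\end{corollary}

\begin{proof}
The identity map $(S,\tau)\to(S,\sigma)$ is Borel measurable by (F3), and so continuous by Theorem~\ref{main}.
\end{proof}

\section{$\End(\N,<)$}\label{s3}

We begin with remarks that apply to all the monoids in Theorem~\ref{zar}. Each is a $G_\delta$ subset of $\N^\N$ or $\Z^\Z$, so its pointwise topology is a Polish semigroup topology. Two continuous maps into a Hausdorff space disagree on an open set, so the semigroup Zariski topology is contained in every Hausdorff semigroup topology. To prove Theorem~\ref{zar}, it therefore suffices to show that the sets $U_{x,y}$ are Zariski open.

Following \cite{BE}, let $\iota_y$ be the increasing enumeration of $\N\setminus\{y\}$. The maps $\iota_y$ and $\iota_{y+1}$ differ only at $y$. Hence, for every $f\in\N^\N$,
\begin{equation}\label{iota}
f\iota_y\neq f\iota_{y+1}\iff y\in\im(f),\qquad\quad
\iota_0f\neq\iota_1f\iff(0)f\neq(1)f.
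\end{equation}

In the rest of this section $S=\End(\N,<)$. The first proof is a direct form of the argument in \cite{BE}, which rests on \cite[Lemma 5.3]{EJMMMP}.

\begin{proposition}\label{zar1}
The sets $U_{x,y}$ are Zariski open in $\End(\N,<)$.
\end{proposition}

\begin{proof}
Take $u_0,u_1\in S$ with $\im(u_0)\cap\im(u_1)=\{x\}$. Every $f\in S$ is injective, so $(x)f=y$ if and only if $y\in\im(u_0f)\cap\im(u_1f)$. By \eqref{iota}, this says that $u_if\iota_y\neq u_if\iota_{y+1}$ for $i=0,1$.
\end{proof}

Order $S$ pointwise. Composition is monotone in both arguments, and the identity is the least element, so $g\leq gh$ and $h\leq gh$ for all $g,h\in S$. For $f\in S$ with $(0)f>0$, consider, as in \cite{BE}, the set
\[P_f=\{g\in S:g\leq f^m\text{ for some }m\geq1\}.\]

\begin{lemma}\label{P}
Let $f,g,h\in S$ with $(0)f>0$.
\begin{enumerate}[\rm(1)]
\item We have $gh\in P_f$ if and only if $g,h\in P_f$.
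\item If $(n)g\leq(n)f$ for all large $n$, then $g\in P_f$.
\item The set $S\setminus P_f$ is dense in the pointwise topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from the properties of the order just noted. For the others, observe that $(n)f^{m+1}>(n)f^m$ for all $n$ and $m$. If $(n)g\leq(n)f$ for all $n\geq k$, then $g\leq f^m$ for any $m>(k)g$, which gives (2). For (3), take any $g\in S$ and $k\in\N$. The map equal to $g$ on $[0,k]$ and to $n\mapsto(n)g+(n)f^n$ beyond $k$ belongs to $S$, and eventually exceeds each power of $f$.
\end{proof}

Declaring open the fibres of a homomorphism $\chi:S\to Q$ turns a semigroup topology into another one: it is the topology induced by the embedding $g\mapsto(g,(g)\chi)$ into $S\times Q$, with $Q$ discrete. By Lemma~\ref{P}(1), the indicator function of $P_f$ is a homomorphism to $(\{0,1\},\cdot)$. So if $\tau$ is a semigroup topology on $S$, then so is the topology $\tau[f]$ generated by $\tau$, $P_f$ and $S\setminus P_f$.

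\begin{proposition}\label{nomax}
Every second-countable semigroup topology $\tau$ on $S$ is strictly contained in another.
\end{proposition}

\begin{proof}
Let $\{g_k:k\in\N\}$ be $\tau$-dense, and put $(n)f=1+\max_{k\leq n}(n)g_k$. Then $f\in S$ and $(0)f>0$. By Lemma~\ref{P}, $P_f$ is a proper subset of $S$ containing every $g_k$, so it is not $\tau$-closed. Thus the second-countable semigroup topology $\tau[f]$ is strictly finer than $\tau$.
\end{proof}

The next proof follows the construction in \cite{BE}.

\begin{proposition}\label{count}
There are exactly $2^{\aleph_0}$ Polish semigroup topologies on $S$, and at least $2^{\aleph_0}$ second-countable metrizable ones that are not Polish.
\end{proposition}

\begin{proof}
By Proposition~\ref{zar1} and (F3), every Polish semigroup topology on $S$ is generated by countably many sets that are Borel in the pointwise topology. So there are at most $2^{\aleph_0}$ of them.

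For $g\in S$, let $F_g$ be the countable set of all $h\in S$ with cofinite image and $h\leq g$. Continuing an initial segment of $g$ in steps of $1$ gives a member of $F_g$. So $g$ is the pointwise supremum of $F_g$, and the $2^{\aleph_0}$ sets $F_g$ are distinct. If a product lies in $F_g$, then so do both factors; that is, $S\setminus F_g$ is an ideal. Let $\tau_g$ be obtained from the pointwise topology by declaring open the fibres of the Rees quotient map that collapses this ideal. This semigroup topology is the sum of the discrete topology on $F_g$ and the pointwise topology on $S\setminus F_g$, so it is Polish by (F1).

Now let $(n)f=3n+1$. By Lemma~\ref{P}(2), $F_g\subseteq P_f$. Hence the semigroup topology $\tau_g[f]$ is the sum of the discrete topology on $F_g$ and the pointwise topologies on $P_f\setminus F_g$ and $S\setminus P_f$. In particular, it is second-countable and metrizable. The last two sets are pointwise dense in $S$: for the first, continue any initial segment in steps of $2$ and use Lemma~\ref{P}(2), and for the second use Lemma~\ref{P}(3). If $\tau_g[f]$ were Polish, they would be disjoint dense $G_\delta$ sets in the pointwise topology by (F1), which is impossible.

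Finally, $S$ has no isolated points in the pointwise topology, so neither do its dense subspaces. Thus $F_g$ is the set of isolated points of both $\tau_g$ and $\tau_g[f]$, and each of these topologies determines $g$.
\end{proof}

\section{$\End^\infty(\N,\leq)$}\label{s4}

This section proves Theorem~\ref{unique}. We first locate the coarsest Hausdorff semigroup topology, and then show that it is maximal among the Polish ones.

\begin{proposition}\label{zar2}
The sets $U_{x,y}$ are Zariski open in $\End^\infty(\N,\leq)$.
\end{proposition}

\begin{proof}
Let $h\in U_{x,y}$, and choose $m>x$ with $(m)h>y$. Let $u$ be the increasing enumeration of $\{x,m,m+1,\ldots\}$, and let $(n)v=\max(n,y)$. The set
\[W=\{f\in\End^\infty(\N,\leq):uf\iota_y\neq uf\iota_{y+1}\text{ and }\iota_0ufv\neq\iota_1ufv\}\]
is Zariski open. By \eqref{iota}, its two conditions say that $y\in\im(uf)$ and that $(x)fv\neq(m)fv$. Both hold for $h$. The second forces $(m)f>y$, and the first then forces $(x)f=y$. So $h\in W\subseteq U_{x,y}$.
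\end{proof}

The factorization through an injection and a surjection used next comes from \cite{BE}. We check openness for the two factors at once.

\begin{proposition}\label{hasXX}
For $X\in\{\N,\Z\}$, the monoid $E=\End^\infty(X,\leq)$ with the pointwise topology has property $\XX$ with respect to itself.
\end{proposition}

\begin{proof}
Let $a,s\in E$. As $a$ is unbounded in each available direction, we can choose a strictly increasing $u:X\to X$, working outwards from $0$, such that $(0)ua\geq(0)s$ and
\[(n+1)ua-(n)ua>(n+1)s-(n)s\qquad(n\in X).\]
Let $v$ map each interval $[(n)ua,(n+1)ua]$ onto $[(n)s,(n+1)s]$ in a non-decreasing way. If $X=\N$, let it also map $[0,(0)ua]$ onto $[0,(0)s]$ in this way. Then $u,v\in E$ and $uav=s$, and the fibres of $v$ are finite and non-empty.

It remains to show that $g\mapsto ugv$ is open on $E$. For $k\in\N$, put $J_k=[0,(k)u]$ if $X=\N$, and $J_k=[(-k)u,(k)u]$ if $X=\Z$. These finite intervals increase to $X$. So it suffices to prove the following: if $g,w\in E$ and $w$ agrees with $ugv$ on $X\cap[-k,k]$, then $w=uhv$ for some $h\in E$ that agrees with $g$ on $J_k$. Define
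\[(n)h=\begin{cases}
(n)g&\text{if }n\in J_k;\\
\max\,((j)w)v^{-1}&\text{if }(j-1)u<n\leq(j)u\text{ with }j>k;\\
\min\,((j)w)v^{-1}&\text{if }X=\Z\text{ and }(j)u\leq n<(j+1)u\text{ with }j<-k.
\end{cases}\]
Then $uhv=w$, and $h$ is non-decreasing on each of the three parts of its domain. It does not decrease at the upper end of $J_k$, because $(k)ug\in((k)w)v^{-1}$. For $X=\Z$ the lower end is symmetric. Finally, a bound on $h$ from either side would give one on $w=uhv$, so $h\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
A Polish semigroup topology contains the pointwise topology by Proposition~\ref{zar2}. It equals it by Proposition~\ref{hasXX} and Corollary~\ref{maximal}.
\end{proof}

\section{$\End(\N,\leq)$ and $\End(\Z,\leq)$}

In this section $X\in\{\N,\Z\}$ and $S=\End(X,\leq)$. We start with the last case of Theorem~\ref{zar}, using constant maps as in \cite[Lemma 5.1]{EJMMMP}.

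\begin{proposition}\label{zar3}
The sets $U_{x,y}$ are Zariski open in $S$.
\end{proposition}

\begin{proof}
Let $c_x$ be the constant map with value $x$, and let $\theta_y$ take the value $0$ below $y$ and $1$ elsewhere. Then $(x)f=y$ if and only if $c_xf\theta_y\neq c_0$ and $c_xf\theta_{y+1}\neq c_1$.
\end{proof}

The topologies below are those found in \cite{BE}, described so that continuity of multiplication is easy to see. Let $\overline X$ be $\N\cup\{\infty\}$ or $\Z\cup\{-\infty,\infty\}$, respectively. Each $f\in S$ has a unique extension $\overline f:\overline X\to\overline X$ that is continuous in the order topology. It sends $\infty$ to $\sup\im(f)$ and, if $X=\Z$, sends $-\infty$ to $\inf\im(f)$. By uniqueness, $f\mapsto\overline f$ is a homomorphism.

\begin{definition}
Let $\tau_{\max}$ be the topology on $S$ pulled back along $f\mapsto\overline f$ from the pointwise topology on $\overline X^{\overline X}$, that is, the topology generated by the sets $\{f:(x)\overline f=y\}$ with $x,y\in\overline X$.
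\end{definition}

\begin{lemma}\label{taumax}
The topology $\tau_{\max}$ is a Polish semigroup topology in which every map with finite image is isolated.
\end{lemma}

\begin{proof}
It is a semigroup topology because it is pulled back from one along a homomorphism. It is the topological sum of the pointwise topologies on the countably many sets
\[S_{\alpha,\beta}=\{f\in S:\inf\im(f)=\alpha,\ \sup\im(f)=\beta\}.\]
Each non-empty $S_{\alpha,\beta}$ is $G_\delta$: it is defined by the closed condition $\im(f)\subseteq[\alpha,\beta]$ and, for each integer $m\in[\alpha,\beta]$, the open condition that $f$ takes a value $\leq m$ and a value $\geq m$. So $\tau_{\max}$ is Polish. If $\alpha$ and $\beta$ are finite, then $f\in S_{\alpha,\beta}$ is determined within $S_{\alpha,\beta}$ by its restriction to a finite interval on which it takes both these values.
\end{proof}

\begin{proposition}\label{many}
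There are infinitely many Polish semigroup topologies on $S$.
\end{proposition}

\begin{proof}
For $n\geq1$, the ideal $D_n=\{f\in S:|\im(f)|\leq n\}$ is pointwise closed, and it is $\tau_{\max}$-open by Lemma~\ref{taumax}. Let $\tau_n$ be the sum of the pointwise topology on $D_n$ and $\tau_{\max}$ on $S\setminus D_n$. It is Polish, and lies between the pointwise topology and $\tau_{\max}$.

Multiplication is $\tau_n$-continuous on the open set $(S\setminus D_n)^2$, since it is $\tau_{\max}$-continuous. On the complement of this set, which is also open, it takes values in $D_n$, and so it is $\tau_n$-continuous because it is pointwise continuous.

Let $m>n$, and take $f$ with $|\im(f)|=n$. Adding $1$ to the values of $f$ beyond $k$ gives, for large $k$, maps in $D_m\setminus D_n$ that converge pointwise to $f$. So $D_n\in\tau_n\setminus\tau_m$.
\end{proof}

The reduction by translations in the last proof is taken from \cite{BE}.

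\begin{proposition}\label{finest}
Every Polish semigroup topology $\sigma$ on $S$ is contained in $\tau_{\max}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{zar3}, $\sigma$ contains the pointwise topology. Call a set $B\subseteq S$ \emph{good} if it is $\tau_{\max}$-open and $\sigma$ induces the pointwise topology on it. It suffices to cover $S$ by good sets. Singletons of maps with finite image are good by Lemma~\ref{taumax}.

Suppose that $B$ is a $\tau_{\max}$-open subsemigroup which, in the pointwise topology, is topologically isomorphic to $\End^\infty(\N,\leq)$ or $\End^\infty(\Z,\leq)$. By (F1), $B$ is pointwise $G_\delta$, so $\sigma$ induces a Polish topology on it. Hence $B$ is good, by Proposition~\ref{hasXX} and Corollary~\ref{maximal}. Taking $B=\End^\infty(X,\leq)$ completes the cover when $X=\N$.

For $X=\Z$, the maps bounded on exactly one side remain. The set
\[B=\{g\in S_{-1,\infty}:(-1)g=-1,\ (0)g\geq0\}\]
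is good, since restriction to $\N$ identifies it with $\End^\infty(\N,\leq)$. Let $z_k$ be the unit $n\mapsto n+k$. Multiplication by a unit is a homeomorphism in every semigroup topology, so all the sets $z_iBz_j$ are good. If $f$ is unbounded above and has least value $y$, taken for the last time at $x$, then $f\in z_{-x-1}Bz_{y+1}$. Reversing the order of $\Z$ gives good sets covering the maps that are bounded only above.
\end{proof}

\section{Open questions}

Regularity of $T$ enters the proof of Theorem~\ref{main} only once. Without it, the argument still shows that $(\overline V)\phi^{-1}$ is a neighborhood of $s$ whenever $V$ is an open neighborhood of $(s)\phi$. We do not know whether more is true.

\begin{question}
Does Theorem~\ref{main} hold for every second-countable topological semigroup $T$?
\end{question}

\end{document}
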